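# A one-page proof that symmetric norms have supermodular approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kesselheim, Molinaro and Singla proved that every monotone symmetric norm on $\mathbb R^n$ is $O(\log n)$-approximated by an $O(\log n)$-supermodular norm. We give a one-page proof from first principles, with explicit constants. The $p$-th power of the approximating norm is a single integral, over all dilations, of a function that is visibly convex and supermodular. The same integral gives their theorem on Orlicz norms. An appendix uses it to obtain constant distortion for all symmetric norms, with exponent $O(\log n\log\log n)$.

## 1. Introduction

A norm on $\mathbb R^n$ is *monotone* if $0\le x\le y$ implies $\|x\|\le\|y\|$. It is *symmetric* if it is invariant under permutations of the coordinates. As in [6], only nonnegative vectors matter, so we take monotone norms to depend only on $|x_1|,\dots,|x_n|$. We write $s_+=\max\{s,0\}$.

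A function $f$ on $\mathbb R^n_+$ is *supermodular* if
$$f(u+v+w)-f(u+v)\ \ge\ f(u+w)-f(u)\qquad\text{for all }u,v,w\in\mathbb R^n_+ .$$
A monotone norm $N$ is *$p$-supermodular* if $N^p$ is supermodular. It *$\alpha$-approximates* $\|\cdot\|$ if $\|x\|\le N(x)\le\alpha\|x\|$ for all $x$.

### Previous work

Kesselheim, Molinaro and Singla [6] introduced $p$-supermodularity and applied it to online load balancing, covering, packing and stochastic probing. Their main theorem [6, Theorem 1.3] states that every monotone symmetric norm is $O(\log n)$-approximated by an $O(\log n)$-supermodular norm. To our knowledge theirs is the only proof in the literature. It has five stages:

1. Reduce to Top-$k$ norms, using a lemma from [5].
2. Approximate Top-$k$ norms by Orlicz norms.
3. Compute the Hessian of an Orlicz norm and derive a growth condition that implies $p$-supermodularity.
4. Approximate an Orlicz function by a sum of hinges, and smooth each hinge, in two separate regimes, to meet that condition.
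5. Recombine the resulting norms.

Stages 3 and 4 are the bulk of the work. They also show that every Orlicz norm is $O(1)$-approximated by a twice differentiable $O(\log n)$-supermodular norm [6, Theorem 1.4].

### What is new

Our main contribution is a short proof of the main theorem, in the following explicit form.

**Theorem 1.** *Let $n\ge2$ and $p=\lfloor\log_2n\rfloor+1$. Every monotone symmetric norm on $\mathbb R^n$ is $4p$-approximated by a $p$-supermodular norm.*

**Section 2 is the entire proof.** It uses no derivatives, no smoothing, no Orlicz norms and no cited results.

The simplification comes from how homogeneity is obtained. In [6], a convex function is made homogeneous by taking the gauge of a level set. This operation is implicit and nonlinear, so supermodularity has to be checked through a Hessian. We instead pass from a function $\Phi$ to
$$\int_0^\infty\Phi(x/t)\,t^{p-1}\,dt .$$
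This is a positive linear operation, so it preserves convexity and supermodularity automatically. Crude estimates on $\Phi$ suffice, because the $p$-th root turns a factor of $n$ into a factor of $2$.

Section 3 recovers the accompanying claims of [6], namely efficient evaluation and the theorem on Orlicz norms. The latter takes a sharper form.

**Theorem 2.** *For every $p>1$, every Orlicz norm on $\mathbb R^n$ is $(enp^2)^{1/p}$-approximated by a $p$-supermodular norm. If $p>2$, this norm can be made $C^2$ away from the origin with an arbitrarily small further loss.*

For $p=\max\{3,\log_2n\}$ the factor is less than $6$. The appendix, which is not needed for Theorems 1 and 2, proves one further new result with the same integral.

**Theorem 3.** *Every monotone symmetric norm on $\mathbb R^n$, $n\ge4$, is $O(1)$-approximated by an $O(\log n\log\log n)$-supermodular norm.*

Several ingredients are borrowed. Dyadic grouping of coordinates is standard for symmetric norms [1, 3, 5]. The use of a hinge to detect the $k$ largest coordinates comes from [6], following [1]. The composition rule (2) below is classical [7]. Integration along rays is a familiar way to construct norms in convex geometry [2].

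## 2. Proof of Theorem 1

**Lemma 4.** *Let $\|\cdot\|$ be a monotone norm on $\mathbb R^n$. Let $g_1,\dots,g_n,h:\mathbb R_+\to\mathbb R_+$ be convex and nondecreasing, and put $\Phi(x)=h\big(\sum_i g_i(|x_i|)\big)$. Suppose that for some $A,B>0$,*
$$\Phi(x)=0\ \text{ when }\|x\|\le1,\qquad\quad \|x\|-A\le\Phi(x)\le B\|x\|\ \text{ for all }x. \tag{1}$$
*Then for every $p>1$ the formula*
$$N(x)^p=p(p-1)A^{p-1}\int_0^\infty\Phi(x/t)\,t^{p-1}\,dt$$
*defines a $p$-supermodular norm that $(pBA^{p-1})^{1/p}$-approximates $\|\cdot\|$.*

*Proof.* Rescaling $t$ shows that $N(\lambda x)=|\lambda|N(x)$. For $\|x\|=1$, (1) gives
$$\frac{A^{1-p}}{p(p-1)}=\int_0^{1/A}\Big(\frac1t-A\Big)t^{p-1}dt\ \le\ \int_0^\infty\Phi(x/t)\,t^{p-1}dt\ \le\ \int_0^1\frac Bt\,t^{p-1}dt=\frac B{p-1}.$$
Thus $1\le N(x)^p\le pBA^{p-1}$, which is the claimed approximation.

The function $\Phi$ is convex and nondecreasing in each $|x_i|$, hence so is $N^p$. Therefore $\{N\le1\}$ is convex, and $N$ is a monotone norm.

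The increment of a convex function of one variable over an interval can only grow when the interval is shifted to the right. So $S(x)=\sum_ig_i(x_i)$ is supermodular. For $u,v,w\ge0$ and $\delta=S(u+w)-S(u)\ge0$, we get
$$\begin{aligned}\Phi(u+v+w)-\Phi(u+v)&\ \ge\ h\big(S(u+v)+\delta\big)-h\big(S(u+v)\big)\\ &\ \ge\ h\big(S(u)+\delta\big)-h\big(S(u)\big)\ =\ \Phi(u+w)-\Phi(u).\end{aligned}\tag{2}$$
Applying this to $u/t,v/t,w/t$ and integrating shows that $N^p$ is supermodular. ∎

**Proof of Theorem 1.** Let $K=\{1,2,4,\dots,2^{p-1}\}$ and $a_k=\|e_1+\dots+e_k\|$. Define
$$S_k(x)=\frac1k\sum_{i=1}^n\big(a_k|x_i|-1\big)_+,\qquad\quad \Phi(x)=\Big(\sum_{k\in K}S_k(x)-p\Big)_+ .$$
This $\Phi$ has the form required by Lemma 4. To check (1), we may assume $x_1\ge\dots\ge x_n\ge0$. Then for every $k\in K$,
$$a_kx_k\ \le\ \frac{a_k}{k}\sum_{i\le k}x_i\ \le\ \|x\|\ \le\ \sum_{j\in K}a_jx_j. \tag{3}$$
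For the middle inequality, set all but the first $k$ coordinates to zero and average over the cyclic shifts of these $k$. Neither operation increases the norm. For the last inequality, split $x$ into the blocks of indices $j\le i<2j$, for $j\in K$. Block $j$ has at most $j$ entries, each at most $x_j$.

We have three bounds on $S_k$.

- If $\|x\|\le1$, then $a_kx_k\le1$, so the terms with $i>k$ vanish and $S_k(x)\le\frac{a_k}k\sum_{i\le k}x_i\le1$.
- Keeping only the terms with $i\le k$ gives $S_k(x)\ge a_kx_k-1$.
- Since $\sum_{i\le n}x_i\le\frac nk\sum_{i\le k}x_i$, we have $S_k(x)\le\frac nk\|x\|$.

Sum each bound over the $p$ values $k\in K$ and use (3). This shows that $\Phi$ vanishes on the unit ball and that
$$\|x\|-2p\ \le\ \Phi(x)\ \le\ 2n\|x\|.$$
So Lemma 4 applies with $A=2p$ and $B=2n$. The approximation factor is $\big(n(2p)^p\big)^{1/p}$, which is less than $4p$ because $n<2^p$. ∎

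## 3. Complements

### 3.1 Efficient evaluation

The construction depends on the given norm only through the $p$ numbers $a_k$. They can be found with $p$ value queries. They can also be found with $p$ calls to the ball-optimization oracle used in [6], because (3) gives
$$\max_{\|v\|\le1}\,(v_1+\dots+v_k)=k/a_k .$$

The integral has a closed form. For weights $\varepsilon_1,\dots,\varepsilon_d>0$, an exponent $q>1$ and $u\in\mathbb R^d_+$, let
$$\Theta(u)=q(q-1)\int_0^\infty\Big(\sum_j(u_j/t-\varepsilon_j)_+-1\Big)_+t^{q-1}\,dt .$$
Let $\tau\ge0$ be the unique solution of $\sum_j(u_j-\varepsilon_j\tau)_+=\tau$, and put $\mu_j=\min\{u_j/\varepsilon_j,\tau\}$. The integrand is positive exactly when $t<\tau$, so
$$\Theta(u)=q(q-1)\sum_j\int_0^{\mu_j}(u_j-\varepsilon_jt)\,t^{q-2}\,dt-(q-1)\tau^q .$$
Integrating and using $u_j\mu_j^{q-1}=\varepsilon_j\mu_j^q+(u_j-\varepsilon_j\tau)_+\tau^{q-1}$ gives the first formula below. Differentiating the definition under the integral sign gives the second.
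$$\Theta(u)=\tau^q+\sum_j\varepsilon_j\mu_j^q,\qquad\quad \partial_j\Theta(u)=q\,\mu_j^{q-1}. \tag{4}$$

The norm of Theorem 1 is $N(x)^p=p(2p)^{p-1}\Theta(u)$, with $q=p$, indices $j=(k,i)$, $u_{k,i}=a_k|x_i|/(kp)$ and $\varepsilon_{k,i}=1/(kp)$. The equation for $\tau$ is piecewise linear. Hence $N$ and its gradient can be computed by sorting $np$ breakpoints and performing $O(np)$ further arithmetic operations, including powers.

### 3.2 Orlicz norms: proof of Theorem 2

Let $G:\mathbb R_+\to\mathbb R_+$ be convex, nondecreasing and unbounded, with $G(0)=0$. Its Orlicz norm is
$$\|x\|_G=\inf\Big\{t>0:\sum_iG(|x_i|/t)\le1\Big\}.$$
Rescaling the argument of $G$ only rescales the norm, so assume $G(1)=1$. Then $|x_i|\le\|x\|_G$ for all $i$.

Put $\theta=1-1/p$. Let $g$ equal $G$ on $[0,\theta]$ and continue linearly with slope $p$. The chord of $G$ over $[\theta,1]$ has slope at most $p$. Hence $g$ is convex, $g(s)\le ps$ for all $s$, and $g\ge G$ on $[0,1]$. The sum $S(x)=\sum_ig(|x_i|)$ therefore satisfies three bounds.

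- If $\|x\|_G\le\theta$, then $S(x)=\sum_iG(|x_i|)\le1$.
- If $\|x\|_G=r\ge1$, then by convexity $S(x)\ge rS(x/r)\ge r\sum_iG(|x_i|/r)=r$.
- For all $x$, we have $S(x)\le pn\|x\|_G$.

So $\Phi=(S-1)_+/\theta$ satisfies (1) for the norm $\|\cdot\|_G/\theta$, with $A=1/\theta$ and $B=pn$. Since $\theta^{1-p}\le e$, the norm $\theta N$ from Lemma 4 proves the first claim.

For smoothness, note that $g$ and $h(s)=(s-1)_+/\theta$ are Lipschitz. Extend them by zero to the negative half-line, and convolve them with a smooth probability density supported in $[\delta,2\delta]$. The new functions are convex, nondecreasing and zero near $0$, with bounded first and second derivatives.

The resulting $\Phi_\delta$ is smooth on $\mathbb R^n$, and $\Phi-O(\delta)\le\Phi_\delta\le\Phi$ for fixed $n$ and $p$. Thus (1) holds with $A+O(\delta)$ in place of $A$. For $r=1,2$, the $r$-th order $x$-derivatives of $\Phi_\delta(x/t)t^{p-1}$ are $O(t^{p-1-r})$ and vanish for $t>\|x\|_G/\theta$. If $p>2$, dominated convergence shows that $N^p$ is $C^2$. ∎

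The same smoothing applies to Theorem 1 when $p>2$.

**Sharpness.** Supermodularity implies $N(\mathbf 1)^p\ge\sum_iN(e_i)^p$. So any $p$-supermodular $\alpha$-approximation of $\ell_r$ has $\alpha\ge n^{1/p-1/r}$. Letting $r\to\infty$ shows that Theorem 2 is optimal for every $p$, up to the factor $(ep^2)^{1/p}<4$.

## Appendix. Constant distortion: proof of Theorem 3

We use the function $\Theta$ of Section 3.1. By Lemma 4, applied with the $\ell_1$ norm, $A=1+\sum_j\varepsilon_j$ and $B=1$, the function $\Theta^{1/q}$ is a $q$-supermodular norm. The equation defining $\tau$ gives
$$\tau=\max_{J\subseteq[d]}\ \frac{\sum_{j\in J}u_j}{1+\sum_{j\in J}\varepsilon_j}. \tag{5}$$
Let $K$ and $p=|K|$ be as in Section 2. Let $T_k(x)$ be the mean of the $k$ largest numbers $|x_i|$.

**Step 1: sums.** *If $N_j$ is a $q_j$-supermodular norm for $j=1,\dots,d$, and $P\ge1+2\sum_jq_j$, then some $P$-supermodular norm $M$ satisfies $\frac12\sum_jN_j\le M\le2\sum_jN_j$.*

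Take $\Theta$ with exponent $P$ and weights $\varepsilon_j=q_j/\sum_iq_i$. Put $M=\Theta(N_1,\dots,N_d)^{1/P}$, which is a monotone norm. By (4) and (5), $\tau^P\le\Theta(u)\le2\tau^P$ and $\frac12\|u\|_1\le\tau\le\|u\|_1$. This gives the bounds on $M$.

Define $\Psi$ by $\Theta(u)=\Psi(u_1^{q_1},\dots,u_d^{q_d})$. On the open orthant, (4) gives
$$\partial_j\Psi=\frac P{q_j}\,\mu_j^{P-1}\,u_j^{1-q_j}.$$
This is nondecreasing in $u_i$ for $i\ne j$.

As a function of $u_j$, the quantity $\mu_j$ is continuous and piecewise linear, with slope at least $\frac12$. Indeed, either $\mu_j=u_j/\varepsilon_j$, or $\mu_j=\tau<u_j/\varepsilon_j$ and every maximizer in (5) contains $j$. Since $\mu_j\le u_j/\varepsilon_j$, on each piece we have
$$\frac{\partial\log\mu_j}{\partial\log u_j}\ \ge\ \frac{\varepsilon_j}2\ \ge\ \frac{q_j}{P-1}.$$
So $\partial_j\Psi$ is nondecreasing in $u_j$ too.

Thus $\Psi$ is nondecreasing and supermodular, and by continuity this holds on the closed orthant. Inequality (2) now applies verbatim with $h=\Psi$ and the vector-valued map $S=(N_j^{q_j})_j$. Hence $M^P$ is supermodular.

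**Step 2: geometric sums of Top-$k$ means.** *There is $P=O(\log n\log\log n)$, with $P\ge p$, such that for every norm*
$$D=\sum_{j=0}^{\ell}2^j\,T_{k_j},\qquad \ell<p,\quad 1\le k_0\le\dots\le k_\ell\le n, \tag{6}$$
*some $P$-supermodular norm $M_D$ satisfies $D/4\le M_D\le14D$.*

Put $k_{\ell+1}=n$ and
$$q_j=2+2\sum_{r=j}^{\ell}\frac{\log_2(k_{r+1}/k_r)}{r-j+1}.$$
Then $(k_{r+1}/k_j)^{1/q_j}\le2^{(r-j+1)/2}$ for $j\le r\le\ell$. Also $\sum_jq_j\le2p+2(1+\ln p)\log_2n$.

Let $R_j(x)=\Theta(x/k_j)^{1/q_j}$, where $\Theta$ has exponent $q_j$ and all $n$ weights equal to $1/k_j$. This norm is $q_j$-supermodular. For sorted $x\ge0$, (4) and (5) give
$$R_j(x)^{q_j}=\tau^{q_j}+\frac1{k_j}\sum_i\min\{x_i,\tau\}^{q_j},\qquad \tfrac12T_{k_j}(x)\le\tau\le T_{k_j}(x).$$
Bound the minimum by $\tau$ for $i\le k_j$, and by $T_{k_r}(x)$ for $k_r<i\le k_{r+1}$. This yields
$$\tfrac12T_{k_j}\ \le\ R_j\ \le\ 2T_{k_j}+\sum_{r=j}^\ell2^{(r-j+1)/2}\,T_{k_r}.$$
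Multiplying by $2^j$ and summing the geometric series gives $D/2\le\sum_j2^jR_j\le7D$. Now apply Step 1 to the norms $2^jR_j$.

**Step 3: all symmetric norms.** This step is a variant of the reduction to polynomially many ordered norms in [1, 3]. Normalize $\|e_1\|=1$. Let $\mathcal D$ be the set of norms (6) that have all $k_j\in K$ and satisfy $D\le5\|\cdot\|$. Each is determined by a multiset of at most $p$ elements of $K$, so $|\mathcal D|\le\binom{2p}p\le4^p$.

We claim that for every $x\neq0$, some $D\in\mathcal D$ has $D(x)\ge\|x\|/2$. Take a supporting functional of $\|\cdot\|$ at $x$, and let $w_1\ge\dots\ge w_n$ be the sorted absolute values of its coefficients. Put $w_{n+1}=0$, $c_k=k(w_k-w_{k+1})\ge0$ and $W=\sum_kc_kT_k$.

Then $W(z)$ is the inner product of $w$ with the decreasing rearrangement of $|z|$. By symmetry and the rearrangement inequality, $W\le\|\cdot\|$ and $W(x)=\|x\|$. The total $C=\sum_kc_k$ lies in $[1,n]$, because $C=W(\mathbf 1)\le n$ and $T_1(x)\le\|x\|=W(x)\le C\,T_1(x)$.

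For $0<t\le C$ let $\kappa(t)=\min\{k:c_1+\dots+c_k\ge t\}$. Then
$$W=\int_0^CT_{\kappa(t)}\,dt,$$
and the integrand is nonincreasing in $t$. Define $D$ by taking $\ell=\lfloor\log_2C\rfloor$, $k_0=1$, and, for $1\le j\le\ell$, $k_j$ equal to $\kappa(2^j)$ rounded down to a power of two. This rounding increases $T_{\kappa(2^j)}$ by a factor between $1$ and $2$. Comparing the integral with its dyadic sums gives
$$W\le2D\qquad\text{and}\qquad D\le T_1+4W\le5\|\cdot\|,$$
which proves the claim.

Finally, $N=\big(\sum_{D\in\mathcal D}M_D^P\big)^{1/P}$ is a $P$-supermodular norm. Since $|\mathcal D|^{1/P}\le4$, it satisfies $\|x\|/8\le N(x)\le280\|x\|$. So $8N$ proves Theorem 3. ∎

**Consequence.** Theorem 3 lowers the product of approximation factor and exponent from $O(\log^2n)$ to $O(\log n\log\log n)$. For $\ell_\infty$ this product is at least $\min_q qn^{1/q}=e\ln n$, by the sharpness remark above. The greedy algorithm is $O(q)$-competitive for online load balancing with a $q$-supermodular norm [6, Theorem 1.2]. Hence every monotone symmetric norm admits an $O(\log n\log\log n)$-competitive algorithm. The best previous bound we know is $O(\log^2n)$ [4, 6].
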